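\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Double spiral singularities by shooting]{Double spiral singularities for a flow of planar curves by an elementary shooting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short proof of the theorem of Dunst and Kokocki that every double logarithmic spiral with distinct arms is a finite time singularity of a smooth self-similar solution of the flow
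$$z_t = -z_{xxx} + \frac{3}{2}\overline{z}_{x} z_{xx}^2.$$
The original proof rests on asymptotic expansions and a total integral formula for Painlev\'e II transcendents, which come from the analysis of a Riemann-Hilbert problem. We replace these tools by a monotone energy, one integration by parts and the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}
We consider planar curves $z(t,\,\cdot\,):\R\to\C$ that move according to the equations
\begin{equation}\label{flow}
z_t = -z_{xxx} + \frac{3}{2}\overline{z}_{x} z_{xx}^2,\qquad |z_{x}|^2 = 1.
\end{equation}
Goldstein and Petrich \cite{GP} obtained this flow as a local approximation to the motion of the boundary of a vortex patch. The singularities of interest are the double logarithmic spirals
\begin{equation}\label{spiral}
z_0(x):=\left\{\begin{aligned}
& x(1+\mu^{2})^{-1/2} e^{i(\theta_{+} - \mu\ln x)}, && x > 0, \\
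& x(1+\mu^{2})^{-1/2} e^{i(\theta_{-} - \mu\ln |x|)}, && x < 0,
\end{aligned}\right.
\end{equation}
with $\mu\in\R$ and $\theta_{\pm}\in[0,2\pi)$. The two arms of $z_0$ coincide exactly when $|\theta_+-\theta_-|=\pi$.

Self-similar solutions of \eqref{flow} are described by the second Painlev\'e (PII) equation
\begin{equation}\label{PII}
u'' = x u + 2u^{3} - \alpha,\qquad \alpha:=-i\mu/2.
\end{equation}
To a number $\beta\in\R$ and a solution $u$ that is finite and purely imaginary on $\R$, one associates the family of curves
\begin{equation}\label{profile}
z(t,x) := e^{i\beta}t^{1/3}e^{(2\alpha/3)\ln t}\Bigg(\int_0^{xt^{-1/3}}\!\!\exp\Bigg(\frac{2}{\sqrt[3]{3}}\int_0^{y} u(\xi/\sqrt[3]{3})\,d\xi\Bigg)dy+C\Bigg),
\end{equation}
where $t>0$, $x\in\R$ and $C:=-2\sqrt[3]{3}\,(u'(0)-u^2(0))/(1+2\alpha)$. Perelman and Vega \cite{PV} used a fixed point argument to show that such a family converges to \eqref{spiral} for a suitable $u$, provided $|\theta_+-\theta_-|+|\mu|$ is small. For $\mu=0$, de la Hoz \cite{Hoz} gave numerical evidence that smallness is unnecessary. The full range of parameters was reached by Dunst and Kokocki \cite[Theorem 1.1]{DK}, and our aim is a simpler proof of their result, which reads as follows.

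\begin{theorem}\label{th-main}
Let $\mu\in\R$ and let $\theta_{+},\theta_{-}\in[0,2\pi)$ satisfy $|\theta_{+}-\theta_{-}|\neq\pi$. Then one can find $\beta\in [0,2\pi)$, $M>0$ and a meromorphic solution $u$ of \eqref{PII} on $\C$, with no real poles and with $u(\R)\subset i\R$, for which \eqref{profile} is a smooth solution of the flow \eqref{flow} and
\begin{equation}\label{ineq}
|z(t,x)-z_{0}(x)|\le M t^{1/3}, \quad x\in\R\setminus\{0\}, \ t>0.
\end{equation}
\end{theorem}

As in \cite[Corollary 1.2]{DK}, reversing the time produces a solution that is smooth before the spiral appears.

\begin{corollary}\label{cor-main}
Under the assumptions of Theorem \ref{th-main}, the flow \eqref{flow} has a smooth solution $z_{-}$, defined for $t<0$, such that for some $M>0$
\begin{equation*}
|z_{-}(t,x)-z_{0}(x)|\le M|t|^{1/3}, \quad x\in\R\setminus\{0\}, \ t<0.
\end{equation*}
\end{corollary}

The difficulty in Theorem \ref{th-main} is to prescribe the angle $\theta_+-\theta_-$, which links the behavior of a large solution of \eqref{PII} at the two ends of the real line. In \cite{DK} the function $u$ is an Ablowitz-Segur solution, and the angle is computed from the total integral formula of Kokocki \cite{Kok} (see \cite{BBDI} for $\alpha=0$). The bound \eqref{ineq} is then derived from the expansions of $u$ at $\pm\infty$ (see \cite{DH}, \cite{IK}). In those papers both the formula and the expansions are proved by the steepest descent analysis of a Riemann-Hilbert problem.

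We do not compute the angle, and we need no asymptotic expansion of $u$. Instead, we foliate the punctured plane by the rotations of one logarithmic spiral and record the leaf on which the profile curve lies. The main observation, Proposition \ref{prop-key}, is that where a certain monotone energy is nonnegative, the leaf hardly changes as long as the curve stays far from the origin. We shoot from the right end of a finite interval $[-R,R]$, with data that give the energy the right sign, and use this observation three times. It shows that the angle between the two ends of the curve tends to $\pm\pi$ for large data, so that every intermediate angle is attained. It bounds the solutions with a given intermediate angle uniformly in $R$. Finally, it shows that the angle is preserved as $R\to\infty$.

Some ingredients are known. The formula for the profile curve in \eqref{def-p} and the energy identity \eqref{energy-der} appear, in another normalization, in \cite[Remarks 3.1 and 2.1]{DK}, and the reduction to the PII equation goes back to \cite{PV}. A moving frame equation of the form \eqref{eq-p}, together with the resulting proof of global existence, was used by Halldorsson \cite[Section 2]{Hal} for the curve shortening flow. Shooting is a classical method for the PII equation (see e.g. \cite{HM}), and in \cite{Hoz} the profiles are found numerically by bisection on the data at the origin. What we add is the estimate of Proposition \ref{prop-key} and the construction built on it.

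Beyond the basic theory of ordinary differential equations, the only result we quote is the Painlev\'e property \cite{HL}: {\em every local holomorphic solution of \eqref{PII} extends to a meromorphic function on $\C$.} It serves only to justify the word ``meromorphic'' in Theorem \ref{th-main}. The Stokes multipliers of $u$ and the higher order expansions of $z$, which are the subject of the separate result \cite[Theorem 1.3]{DK}, are not considered here.

\medskip
\noindent{\bf Outline.} Section 2 contains the estimates for purely imaginary solutions of the PII equation. In Section 3 we carry out the shooting argument. Theorem \ref{th-main} and Corollary \ref{cor-main} are deduced in Section 4.

\medskip
\noindent{\bf Notation.} We fix $\mu\in\R$ and set $\lambda:=|1-i\mu|=(1+\mu^2)^{1/2}$. Constants implicit in the symbol $\lesssim$ depend on $\mu$ alone, while those in $O(\,\cdot\,)$ may also depend on the solution. Complex powers of positive numbers are defined by the real logarithm. The principal argument on $\C\setminus(-\infty,0]$, with values in $(-\pi,\pi)$, is denoted by $\Arg$.

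\section{Purely imaginary solutions of the PII equation}
The substitution $u=iq$ turns \eqref{PII} into the real equation
\begin{equation}\label{eq-q}
q''=xq-2q^3+\mu/2.
\end{equation}
In what follows, solutions of \eqref{eq-q} are real valued. For such a solution we define
\begin{equation}\label{def-p}
p:=x-2q^2-2iq',\quad r:=|p|,\quad T:=\exp\left(2i\int_0^x q\,dy\right),\quad W:=\frac{pT}{1-i\mu}.
\end{equation}
Differentiation gives
\begin{equation}\label{eq-p}
p'+2iqp=1-2i(q''-xq+2q^3)=1-i\mu,\qquad\text{that is,}\qquad W'=T.
\end{equation}
Thus $W$, which will be our profile curve, is parameterized by arc length. Since $r=\lambda|W|$, it follows that
\begin{equation}\label{lip}
|r(x)-r(y)|\le\lambda|x-y|.
\end{equation}
The base point of the integral in $T$ plays no role here, so \eqref{lip} holds on any interval of existence. Moreover $2q^2\le |x|+r$ and $2|q'|\le r$ by the definition of $p$. Hence $q$ and $q'$ cannot blow up, every solution of \eqref{eq-q} is defined on the whole of $\R$, and
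\begin{equation}\label{bound-q}
q(x)^2+|q'(x)|\lesssim \ell(x),\qquad\text{where}\quad \ell(x):=r(0)+|x|.
\end{equation}

We shall work with two quantities. The first is the {\em energy}
\begin{equation}\label{energy}
E:=r^2-x^2-4\mu q=4\left((q')^2+q^4-xq^2-\mu q\right).
\end{equation}
It is nonincreasing, because \eqref{eq-q} yields
\begin{equation}\label{energy-der}
E'=-4q^2.
\end{equation}
The second is the unimodular function $G$, defined wherever $p\neq0$ by
\begin{equation}\label{def-G}
G:=pT\,r^{-1+i\mu},\qquad\text{so that}\qquad (1-i\mu)W=G\,r^{1-i\mu}.
\end{equation}
It tells us which rotation of the spiral $y\mapsto y^{1-i\mu}/(1-i\mu)$, $y>0$, passes through $W(x)$. On an interval without zeros of $p$ we have $G=e^{i\psi}$, where
\begin{equation}\label{def-psi}
\psi:=2\int_0^x q\,dy+\arg p+\mu\ln r
\end{equation}
and $\arg p$ is any continuous branch of the argument. By \eqref{eq-p} we have $p'/p=(1-i\mu)/p-2iq$, and therefore
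\begin{equation}\label{psi-der}
\psi'=2q+\im\left((1+i\mu)\frac{p'}{p}\right)=\lambda^2\im\frac1p=\frac{2\lambda^2q'}{r^2}.
\end{equation}
The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop-key}
There are constants $L_0\ge1$ and $C_0>0$, depending only on $\mu$, with the following property. If $q$ solves \eqref{eq-q}, $E(b)\ge0$ and $\ell\ge L\ge L_0$ on an interval $[a,b]$, then $p$ has no zeros in $[a,b]$ and
\begin{equation*}
|G(b)-G(a)|\le|\psi(b)-\psi(a)|\le C_0L^{-3/2}.
\end{equation*}
\end{proposition}
\begin{proof}
On $[a,b]$ we have $E\ge0$, so $x^2\le r^2+4|\mu q|$. By \eqref{bound-q} this gives $|x|\lesssim r+\ell^{1/4}$. Since $r(0)\le r+\lambda|x|$ by \eqref{lip}, there is $C_1=C_1(\mu)$ such that
\begin{equation*}
\ell\le r+(1+\lambda)|x|\le C_1(r+\ell^{1/4})\quad\text{on }[a,b].
\end{equation*}
Choose $L_0\ge1$ with $C_1L_0^{-3/4}\le1/2$. Then $C_1\ell^{1/4}\le\ell/2$, and hence $\ell\le2C_1r$ on $[a,b]$. In particular $p$ does not vanish there. We integrate \eqref{psi-der} by parts and use $|q|\lesssim\ell^{1/2}$ and $|r'|\le\lambda$ to obtain
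\begin{equation*}
|\psi(b)-\psi(a)|=2\lambda^2\left|\left[\frac{q}{r^2}\right]_a^b+2\int_a^b\frac{qr'}{r^3}\,dx\right|\lesssim L^{-3/2}+\int_a^b\ell^{-5/2}\,dx.
\end{equation*}
As $\ell(x)=r(0)+|x|\ge L$ on $[a,b]$, the last integral is at most $2\int_L^\infty y^{-5/2}\,dy=\frac43L^{-3/2}$.
\end{proof}

We now show that a nonnegative energy keeps the curve $W$ within a bounded distance of a double spiral.

\begin{proposition}\label{prop-tails}
If $q$ solves \eqref{eq-q} and $E\ge0$ on $\R$, then the limits $G_\pm:=\lim_{x\to\pm\infty}G(x)$ exist, $|G_\pm|=1$, and
\begin{equation}\label{tails}
\sup_{\pm x>0}\left|(1-i\mu)W(x)-G_\pm|x|^{1-i\mu}\right|<\infty.
\end{equation}
\end{proposition}
\begin{proof}
For $y>x\ge L_0$, Proposition \ref{prop-key} applies with $L=x$ on $[x,y]$ and on $[-y,-x]$. By the Cauchy criterion the limits $G_\pm$ exist, and
\begin{equation}\label{G-rate}
|G(x)-G_\pm|\le C_0|x|^{-3/2},\quad \pm x\ge L_0.
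\end{equation}
Next we check that $E=O(|x|)$ as $|x|\to\infty$. For $x\ge0$ we simply have $0\le E(x)\le E(0)$. For $x<0$ we put $K:=\max_{y\in\R}4(\mu y-y^4)\ge 0$. Then $E+K\ge4|x|q^2$ by \eqref{energy}, and \eqref{energy-der} gives
\begin{equation*}
\left(\frac{E+K}{|x|}\right)'=\frac{E+K-4|x|q^2}{x^2}\ge0,\quad x<0.
\end{equation*}
Hence $0\le E(x)\le(E(-1)+K)|x|$ for $x\le-1$, as required. Together with \eqref{bound-q} and \eqref{energy}, this implies
\begin{equation}\label{r-rate}
r-|x|=\frac{E+4\mu q}{r+|x|}=O(1),\quad |x|\to\infty.
\end{equation}
The map $y\mapsto y^{1-i\mu}$ is $\lambda$-Lipschitz on $(0,\infty)$. Therefore \eqref{def-G}, \eqref{G-rate} and \eqref{r-rate} yield
\begin{equation*}
\left|(1-i\mu)W-G_\pm|x|^{1-i\mu}\right|\le\lambda\big|r-|x|\big|+|x|\,|G-G_\pm|=O(1),\quad x\to\pm\infty.
\end{equation*}
On bounded sets the left-hand side is bounded by the continuity of $W$, and \eqref{tails} follows.
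\end{proof}

\section{Construction of the profile function}
It remains to find a solution with nonnegative energy and a given ratio $G_+/G_-$. We first solve the analogous problem on a finite interval.

\begin{proposition}\label{prop-shoot}
For every $\theta\in(-\pi,\pi)$ and $R>0$, the equation \eqref{eq-q} has a solution such that $E(R)\ge0$, $p(\pm R)\neq0$ and $G(R)=-e^{i\theta}G(-R)$.
\end{proposition}
\begin{proof}
For $s\in\R$, let $q$ be the solution with $q(R)=0$ and $q'(R)=-s/2$. Then
\begin{equation*}
p(R)=R+is\qquad\text{and}\qquad E(R)=s^2\ge0.
\end{equation*}
Since $\re p(x)\le x$, the number $-p(-R)$ has positive real part, as does $p(R)$. Hence, by the continuous dependence on initial data,
\begin{equation*}
\Theta(s):=2\int_{-R}^Rq\,dy+\Arg p(R)-\Arg(-p(-R))+\mu\ln\frac{r(R)}{r(-R)}
\end{equation*}
is a continuous function of $s\in\R$. By \eqref{def-G} we have $e^{i\Theta(s)}=-G(R)/G(-R)$, so it suffices to find $s$ with $\Theta(s)=\theta$.

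Let $|s|$ be so large that $L:=|s|-2\lambda R>\max(R,L_0)$. By \eqref{lip}, on $[-R,R]$ we have $|p|\ge L>R\ge\re p$. Thus $p$ avoids the half-line $[0,\infty)$ on this interval, and we may take $\arg p:=\pi+\Arg(-p)$ in \eqref{def-psi}. Since $\im p(R)=s$, we have $\Arg p(R)=\Arg(-p(R))+\pi\sgn s$, and consequently
\begin{equation*}
\Theta(s)=\psi(R)-\psi(-R)+\pi\sgn s.
\end{equation*}
As $\ell\ge r(0)\ge L$, Proposition \ref{prop-key} gives $|\Theta(s)-\pi\sgn s|\le C_0L^{-3/2}$. Therefore $\Theta(s)\to\pm\pi$ as $s\to\pm\infty$, and the intermediate value theorem provides the required $s$.
\end{proof}

We now let the length of the interval tend to infinity.

\begin{proposition}\label{prop-limit}
For every $\theta\in(-\pi,\pi)$, the equation \eqref{eq-q} has a solution such that $E\ge0$ on $\R$ and $G_+=-e^{i\theta}G_-$.
\end{proposition}
\begin{proof}
Let $q_n$ be given by Proposition \ref{prop-shoot} with $R=n\in\mathbb{N}$, and mark the associated functions with the index $n$. If $r_n(0)\ge L_0$, then Proposition \ref{prop-key}, applied on $[-n,n]$ with $L=r_n(0)$, shows that
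\begin{equation*}
0<|1+e^{i\theta}|=|G_n(n)-G_n(-n)|\le C_0\,r_n(0)^{-3/2}.
\end{equation*}
Hence the sequence $r_n(0)$ is bounded, and by \eqref{bound-q} so is the sequence $(q_n(0),q_n'(0))$. We pass to a subsequence along which these initial data converge. Then $q_n\to q$ in $C^1_{\mathrm{loc}}(\R)$, where $q$ solves \eqref{eq-q}. Since $E_n\ge0$ on $(-\infty,n]$, we have $E\ge0$ on $\R$.

Fix $x\ge L_0$. For $n>x$ we apply Proposition \ref{prop-key} to $q_n$ on $[x,n]$ and on $[-n,-x]$, with $L=x$. As $G_n(n)+e^{i\theta}G_n(-n)=0$, we obtain
\begin{equation*}
|G_n(x)+e^{i\theta}G_n(-x)|\le2C_0x^{-3/2}.
\end{equation*}
Proposition \ref{prop-key} applied to $q$ shows that $p(\pm x)\neq0$. Thus $G_n(\pm x)\to G(\pm x)$, and the same inequality holds for $G$. Letting $x\to\infty$, we conclude that $G_++e^{i\theta}G_-=0$.
\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{th-main}]
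Since $|\theta_+-\theta_-|\neq\pi$, there is $\theta\in(-\pi,\pi)$ with $e^{i\theta}=e^{i(\theta_+-\theta_-)}$. Let $q$ be the solution given by Proposition \ref{prop-limit}. It is real analytic on $\R$, because the equation \eqref{eq-q} is analytic. By the Painlev\'e property, the germ of $iq$ at the origin extends to a meromorphic solution $u$ of \eqref{PII} on $\C$. The identity theorem gives $u=iq$ on $\R$, so $u$ has no real poles and $u(\R)\subset i\R$.

The number $c:=(1-i\mu)e^{i\theta_+}/(\lambda G_+)$ has modulus one, and the relation $G_+=-e^{i\theta}G_-$ implies that
\begin{equation*}
\frac{c\,G_\pm}{1-i\mu}|x|^{1-i\mu}=\pm\lambda^{-1}e^{i\theta_\pm}|x|^{1-i\mu}=z_0(x),\quad \pm x>0.
\end{equation*}
Hence Proposition \ref{prop-tails} says that
\begin{equation}\label{dist}
M_0:=\sup_{y\neq0}|cW(y)-z_0(y)|<\infty.
\end{equation}
Choose $\beta\in[0,2\pi)$ with $e^{i\beta}3^{i\mu/3}=c$. The constant in \eqref{profile} is $C=\sqrt[3]{3}\,W(0)$. Since $W'=T$, the formula \eqref{profile} becomes
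\begin{equation*}
z(t,x)=c\,\tau^{1-i\mu}W(y),\qquad\text{where}\quad\tau:=(3t)^{1/3},\quad y:=x/\tau.
\end{equation*}
This function is smooth for $t>0$. With $p$, $q$, $T$ and $W$ evaluated at $y$, we have
\begin{equation*}
z_x=c\,\tau^{-i\mu}T,\qquad z_{xx}=2iq\,\tau^{-1}z_x,\qquad z_{xxx}=(2iq'-4q^2)\,\tau^{-2}z_x.
\end{equation*}
In particular $|z_x|=1$. Using $d\tau/dt=\tau^{-2}$ and $(1-i\mu)W=pT$, we also find that
\begin{equation*}
z_t=(p-y)\,\tau^{-2}z_x=(-2q^2-2iq')\,\tau^{-2}z_x=-z_{xxx}+\frac32\overline{z}_xz_{xx}^2,
\end{equation*}
so $z$ solves \eqref{flow}. Finally, $z_0(x)=\tau^{1-i\mu}z_0(y)$, and \eqref{dist} gives
\begin{equation*}
|z(t,x)-z_0(x)|=\tau\,|cW(y)-z_0(y)|\le M_0(3t)^{1/3},\quad x\neq0,\ t>0.
\end{equation*}
This is \eqref{ineq} with $M=\sqrt[3]{3}\,M_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
We argue as in \cite{DK}. Interchanging $\theta_+$ and $\theta_-$ in \eqref{spiral} produces the spiral $x\mapsto-z_0(-x)$. Let $\tilde z$ be the solution that Theorem \ref{th-main} assigns to it. Then $z_-(t,x):=-\tilde z(-t,-x)$ solves \eqref{flow} for $t<0$, and
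\begin{equation*}
|z_-(t,x)-z_0(x)|=|\tilde z(-t,-x)+z_0(x)|\le M|t|^{1/3},\quad x\ne0. \qedhere
\end{equation*}
\end{proof}

\end{document}
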